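# Dynamic similarity joins from a maximal matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Hu, Sintos and Yang showed that the ℓ∞ or ℓ₁ similarity join of two dynamic point sets in fixed dimension can be enumerated with polylogarithmic delay, using near-linear space and polylogarithmic update time. We give a one-page proof that uses range trees only as a black box. We maintain a maximal matching of close pairs and issue range queries only from matched points. The same argument recovers or improves their other upper bounds for binary joins with a fixed threshold.

## 1. Introduction

Two sets A, B ⊂ ℝ^d, with n = |A| + |B|, change by insertions and deletions. A threshold r > 0 is fixed, and two points are *close* if their distance is at most r. The *similarity join* is the set of close pairs in A × B.

Between updates we may be asked to list the join without repetition. A listing has *delay* δ if at most δ time passes before the first output, between consecutive outputs, and after the last output. An empty listing must end within time δ.

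We work on a real RAM. Points are records with distinct identifiers, and a deletion supplies a pointer to the record. The notation Õ hides factors polylogarithmic in n.

We prove the main theorem of Agarwal, Hu, Sintos and Yang [1, Theorems 2 and 4] in the following explicit form.

**Theorem 1.** *Fix d. Let D = d for the ℓ∞ metric and D = d + 1 for the ℓ₁ metric. There is a deterministic data structure of size O(n log^{D−1} n), built in O(n log^D n) time, that supports updates in O(log^D n) amortized time and lists the exact similarity join with O(log^D n) worst-case delay.*

### Previous work

The proof in [1] decomposes the join into bicliques indexed by the nodes of a multilevel range tree on A. It shows that the queries for which a given node is canonical form a box, counts the points of B in that box with a second tree, and repairs these counts whenever part of the first tree is rebuilt. For ℓ∞ this gives O(log^{2d} n) amortized update time and O(log^d n) delay.

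Tao and Yi [2] built a structure for the intersection join of two sets of boxes, with Õ(n) space, Õ(1) amortized update time and Õ(1) delay. This also covers the ℓ∞ case. These are the two earlier proofs I know of.

### What is new

The introduction of [1] argues that range-searching structures cannot be used directly for this problem, because querying from every point may produce many empty answers. Lemma 2 below shows that they can, with constant overhead. The points of a maximal matching touch every close pair, so it suffices to query from them. Each of them also has a known partner, so there is never a long run without output.

The proof therefore needs no bicliques, no counters and no access to the inside of the range tree. It also lowers the ℓ∞ update time of [1] from O(log^{2d} n) to O(log^d n).

The way we *maintain* the matching is known. Kaplan, Mulzer, Roditty, Seiferth and Sharir [3, Lemma 9.9 of the arXiv version] use it for dynamic connectivity in disk graphs. Hajiaghayi and Monemizadeh [4] use an approximate version for dynamic diameter. In those works the matching certifies that some edge exists. The new step is to use it to *enumerate all edges* with bounded delay.

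Sections 2 and 3 prove Theorem 1. Their only external ingredient is the textbook dynamic range tree, which [1] also assumes. The appendix proves a version of it that suffices for the Õ bounds stated in [1]. Section 4 gives further consequences and is not needed for Theorem 1.

## 2. From range reporting to joins

The approximate case takes no extra work, so we include it. Fix c ≥ 1 and call a pair *acceptable* if its distance is at most cr. A *factor-c listing* of the join contains every close pair, contains only acceptable pairs, and has no repetitions. For Theorem 1 take c = 1, so that "acceptable" means "close".

A *reporter* stores a set X under insertions and deletions. Given a point q, the call Report(X, q) lists, without repetition, all points of X close to q and only points within distance cr of q. The call does not modify the structure, so it may be abandoned at any time.

**Lemma 2.** *Suppose that on at most n points a reporter has size S, update time U and delay δ. Then factor-c listing of the join is supported with size O(S + n), update time O(U + δ) and delay O(δ). The update bound is worst-case if U is, and amortized otherwise.*

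**Proof.** Keep a doubly linked list M of vertex-disjoint acceptable pairs from A × B, with a pointer from each matched point to its pair. Call the other points *free*, and let A₀ ⊆ A and B₀ ⊆ B be the sets of free points. Keep three reporters, for A₀, B₀ and B. The invariant is:

> (∗) No pair in A₀ × B₀ is close.

*Updates.* To *place* a point v, query the free set of the opposite side with v and stop at the first answer. If there is an answer w, remove w from its free set and match it with v. Otherwise add v to the free set of its own side.

- To insert a point, place it.
- To delete a free point, remove it from its free set.
- To delete a matched point, remove its pair from M and place its former partner.

If B changes, also update the reporter for B.

A point becomes free only when no free point on the opposite side is close to it, so (∗) is preserved. An update uses at most two reporter updates and at most one query, stopped at its first answer. It takes O(U + δ) time.

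*Enumeration.*

```
for each (a,b) in M:
  1. output (a,b)
  2. for each b' in Report(B, a) with b' ≠ b:  output (a,b')
  3. for each a' in Report(A₀, b):             output (a',b)
```

Every output is acceptable. Consider any pair (x, y) ∈ A × B.

- If x is matched, the pair can appear only in lines 1–2 of the round containing x. It appears at most once, and it does appear if it is close.
- If x is free, the pair can appear only in line 3 of a round containing y, so it appears at most once. If it is close, then y is matched by (∗), and it does appear.

Every round starts with an output, and at most one reported point per round is discarded. Hence the delay is at most 3δ + O(1). ∎

## 3. Proof of Theorem 1

A *box* is a product of intervals, each of which may be open, closed, half-open or unbounded.

**Fact (dynamic range trees [5, 6]).** *For fixed D, a set of n points in ℝ^D can be stored in O(n log^{D−1} n) space with O(log^D n) amortized update time, so that the points in any box can be listed with O(log^D n) delay.*

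The delay is that of the usual query algorithm. It finds the subtrees whose leaves form the answer in O(log^D n) time, and then walks through those leaves.

For ℓ∞, the ball of radius r about q is a box. So a range tree is a reporter with c = 1.

For ℓ₁, we use the standard splitting of the ball into orthants, as does [1]. For each σ ∈ {−1, +1}^d, keep a range tree on the points (x, σ·x) ∈ ℝ^{d+1}, for x ∈ X. Given q, ask this tree for the points that satisfy

- xᵢ ≥ qᵢ whenever σᵢ = +1,
- xᵢ < qᵢ whenever σᵢ = −1, and
- σ·x ≤ σ·q + r.

This is a box query. Each x meets the first two conditions for exactly one σ, and for that σ we have σ·(x − q) = ‖x − q‖₁. So the 2^d queries together list exactly the points close to q, each once.

In both cases apply Lemma 2, and build the initial structure by n insertions. ∎

**Remark (worst-case updates).** Willard and Lueker [6] show that adding a range restriction to a dynamic structure for a decomposable search problem costs a factor O(log n) in space and in worst-case time. Apply this D times to a balanced tree that finds the smallest identifier larger than a given one. Repeated successor queries then list the points of a box. By Lemma 2, Theorem 1 holds with *worst-case* update time if each bound is multiplied by log n.

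**Remark (box joins).** The proof of Lemma 2 uses no property of distances, so it applies to any relation between A and B. Finding the stored boxes that meet a query box in ℝ^d is a box query on their endpoint vectors in ℝ^{2d}. Thus the two-relation theorem of [2] also follows.

## 4. Further consequences

By Lemma 2, each result below needs only a reporter. In Sections 4.2 and 4.3 we assume the floor function, as is usual for grids and hashing. We do not treat the results of [1] on query-time thresholds, triangle joins or lower bounds.

### 4.1 Exact Euclidean joins

Corollary 6 of [1] has size Õ(n), construction time Õ(n^{2−1/(d+1)}), and update time and delay Õ(n^{1−1/(d+1)}). We recover these bounds and improve the planar case from Õ(n^{2/3}) to polylogarithmic.

**Corollary 3.** *For fixed d, the exact ℓ₂ join can be maintained in Õ(n) space with amortized update time and delay Õ(n^{1−1/(d+1)}). For d = 2, amortized update time O(log⁵ n) and delay O(log³ n) are possible. Construction costs n updates.*

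**Proof.** The map x ↦ (x, ‖x‖₂²) turns balls into halfspaces of ℝ^{d+1}. Matoušek's partition tree [7] on m points of ℝ^{d+1} has height O(log m) and is built in O(m log m) time. In Õ(m^{1−1/(d+1)}) time it expresses the points of a halfspace as a disjoint union of node sets and single points. Lemma 6 in the appendix turns it into the required reporter.

For d = 2, Chan [8] gives a nearest-neighbor structure of size Õ(n), with O(log⁴ n) amortized update time and O(log² n) query time. Assign the points of X to distinct leaves of a complete binary tree with Θ(|X|) leaves. Reuse vacant leaves, and rebuild when |X| doubles or halves. At each node keep Chan's structure for the points below it. An update touches O(log n) nodes.

To report, search the tree depth-first, entering a node only if it has a point within distance r of q. Every node entered leads to an answer, so the delay is O(log n) nearest-neighbor queries. ∎

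### 4.2 Approximate joins in fixed dimension

The next statement is Theorem 9 of [1].

**Corollary 4.** *For fixed d, any ℓ_p metric and 0 < ε ≤ 1, factor-(1+ε) listing is supported with O(n) space and with update time and delay O(ε^{−d} log n).*

**Proof.** Take a grid of side εr/d, so that cells have diameter at most εr. Keep the nonempty cells in a balanced search tree, each with a doubly linked list of its points. To report, look up the O(ε^{−d}) cells that meet the ball of radius r about q, and output their lists. ∎

### 4.3 High dimensions

Now d is not constant. Fix c > 1. Let ρ = 1/c for the ℓ₁ and Hamming metrics, and ρ = 1/c² + o(1) for ℓ₂.

Theorem 11 of [1] has update time and delay Õ(dn^{2ρ}), or alternatively update time Õ(dn^ρ) and delay Õ(dn^{3ρ}). It may output pairs at distance up to 2cr. We improve both the time and the approximation factor.

**Theorem 5.** *There is a randomized structure of size Õ(dn + n^{1+ρ}), built in Õ(dn^{1+ρ}) time, with amortized update time and worst-case delay Õ(dn^ρ). For any update sequence fixed in advance, each enumeration is a factor-c listing with probability at least 1 − 1/n.*

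**Proof.** Work in phases. A phase that starts with n₀ points rebuilds the structure by insertions, with fresh randomness, and lasts ⌊n₀/2⌋ + 1 updates. Let P be the set of all points present at some time in the phase, and put N = 2n₀ + 3 ≥ |P|. Call two points *far* if their distance exceeds cr.

*Hash functions.* Locality-sensitive hashing [9] supplies a random function g under which close points collide with probability at least p and far points collide with probability at most 1/N. Let T ≥ d bound the time and space needed to sample and evaluate g.

- For ℓ₂, Andoni and Indyk [10] give p = N^{−1/c²−o(1)} and T = dN^{o(1)}.
- For ℓ₁, and hence for the Hamming cube, let g(x) record the cell of x in each of k = ⌈ln² N⌉ independent, randomly shifted grids of side w = cr ln N. In one grid, x and y collide with probability ∏ᵢ max(0, 1 − |xᵢ − yᵢ|/w). This lies between 1 − ‖x − y‖₁/w and exp(−‖x − y‖₁/w). Taking k-th powers gives the bound 1/N for far points and p = Ω(N^{−1/c}), with T = Õ(d).

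*The reporter.* Sample m = ⌈3 log₂ N⌉ groups of L = ⌈2/p⌉ functions, all independent. The three reporters of Lemma 2 share them. For each function g, store pointers to the points of X in a balanced tree ordered by (g(x), identifier of x), recomputing hash values when needed. The space is Õ(dN + NL + LT), and an update takes Õ(LT) time.

Given q, the points with g(x) = g(q) form a contiguous run in the tree of g, sorted by identifier. Merge these mL runs by identifier, using a heap. Treat each extracted point x as follows.

- If x is not far from q, output it unless it equals the previous output.
- If x is far from q, charge the group from which it came. When a group has been charged 4L times, discard all its runs.

Copies of a point are extracted consecutively, so nothing is output twice. While waiting for the next output or the end, we skip at most mL copies of the previous output and at most 4mL far points. The delay is therefore always Õ(LT).

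*Completeness.* Let q, x ∈ P be close. Call a group *good* for (q, x) if both of the following hold:

1. Some g in the group has g(x) = g(q).
2. There are fewer than 4L pairs (g, y) with g in the group, y ∈ P far from q, and g(y) = g(q).

Condition 1 fails with probability at most (1 − p)^L ≤ e^{−2} < 1/4. The count in condition 2 has expectation at most L, so by Markov's inequality that condition fails with probability at most 1/4. Hence, with probability at least 1 − N²2^{−m} ≥ 1 − 1/N, every close ordered pair in P has a good group.

A group that is good for (q, x) is never discarded during Report(X, q), for any X ⊆ P. So x is reported whenever x ∈ X. On this event the reporter is correct for all q ∈ P and all X ⊆ P simultaneously. In particular it is correct for A₀ and B₀, even though those sets depend on the hash functions. Lemma 2 finishes the proof. ∎

## Appendix: reporters from scratch

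The following is the logarithmic method of Bentley and Saxe [11], with deletions handled by unlinking.

**Lemma 6.** *Let k be a constant and t a nondecreasing function. Suppose that for any m points we can build, in O(m log^k m) time, a family of lists of these points and a search structure. Suppose the structure expresses the answer to any query as a disjoint union of these lists in time t(m). Then there is a dynamic structure of size O(n log^k n), with amortized update time O(log^{k+1} n), that lists answers with delay O(t(2n) log n).*

**Proof.** Partition the stored points into blocks whose sizes are distinct powers of two, and build the static structure for each block. To insert a point, add a block of size one, merge blocks of equal size as in a binary counter, and rebuild the resulting block. Each point takes part in O(log n) builds, which gives the insertion bound.

Make the lists doubly linked, and give each point pointers to its occurrences. To delete a point, mark it dead and unlink its occurrences. Dead points still count towards block sizes, and are unlinked again whenever their block is rebuilt. Each unlinking is charged to the creation of that occurrence.

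When more than half of the stored points are dead, start afresh and reinsert the live ones, charging the cost to the deletions. Thus at most 2n points are stored.

A query finds its lists in all O(log n) blocks in O(t(2n) log n) time and drops the empty ones. It then spends O(1) time per output. ∎

For boxes in ℝ^D, the hypothesis holds with k = D and t(m) = O(log^D m), by induction on D. For D = 0, use one list. For D ≥ 1, build a balanced tree on the points sorted by the last coordinate, and attach to each node the (D−1)-dimensional structure for the points below it. Each point lies below O(log m) nodes, and the points whose last coordinate lies in a given interval form a disjoint union of O(log m) node sets. Both bounds therefore grow by a factor O(log m).

This proves the Fact of Section 3 up to one logarithmic factor in each bound. So Theorems 2 and 4 of [1] follow from Sections 2 and 3 and this appendix with no cited result at all.

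## References

1. P. K. Agarwal, X. Hu, S. Sintos, J. Yang. Dynamic enumeration of similarity joins. *ICALP* 2021. arXiv:2105.01818.
2. Y. Tao, K. Yi. Intersection joins under updates. *J. Comput. Syst. Sci.* 124 (2022).
3. H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. *Discrete Comput. Geom.* 64 (2020). arXiv:1604.03654.
4. M. Hajiaghayi, M. Monemizadeh. Finding the farthest in high dimensions: dynamic diameter and farthest-neighbor search. arXiv:2611.17050 (2026).
5. G. S. Lueker. A data structure for orthogonal range queries. *FOCS* 1978.
6. D. E. Willard, G. S. Lueker. Adding range restriction capability to dynamic data structures. *J. ACM* 32 (1985), 597–617.
7. J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.* 8 (1992), 315–334.
8. T. M. Chan. Dynamic geometric data structures via shallow cuttings. *Discrete Comput. Geom.* 64 (2020). arXiv:1903.08387.
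9. P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. *STOC* 1998.
10. A. Andoni, P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. *FOCS* 2006.
11. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. *J. Algorithms* 1 (1980), 301–358.
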